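\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand\Z{\mathbb Z}
\newcommand\Zh{\widehat{\mathbb Z}}
\newcommand\Qb{\overline{\mathbb Q}}
\newcommand\C{\mathbb C}
\newcommand\K{\mathcal K}
\newcommand\X{\mathbf X}
\newcommand\NN{\mathbf N}
\newcommand\w{\mathbf w}
\newcommand\vv{\mathbf v}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Algebraic independence for Dyson's rank function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1944 Dyson found a list of linear identities among the numbers $N(r,t,n)$ of partitions of $n$ with rank congruent to $r$ modulo $t$, for $t=5$ and $7$. We prove that for every $t$ prime to $6$ these identities generate all algebraic relations. This holds at each large $n$ separately, for polynomials of bounded degree with integer coefficients as large as $e^{\delta\sqrt n}$. We also treat fixed polynomials in $n$ and the numbers $N(r,t,an+b)$, and give an algorithm which decides identities and inequalities between them. For arbitrary mock theta functions of weight $\frac12$, we show that an algebraic relation among the coefficients on a progression forces a linear one, up to unary theta series.
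\end{abstract}
\maketitle

\section{Introduction}

Ramanujan's congruences modulo $5$ and $7$ for the partition function $p(n)$ have a combinatorial explanation, which Dyson \cite{Dy} guessed from tables. It uses the rank, that is, the largest part of a partition less its number of parts. Write $N(r,t,n)$ for the number of partitions of $n$ whose rank is $r$ modulo $t$. Conjugation gives $N(r,t,n)=N(t-r,t,n)$. Dyson's full list of guesses is as follows.

\begin{theorem}[Atkin and Swinnerton-Dyer \cite{ASD}]\label{thm:ASD}
For $\ell=5$ or $7$, the numbers $N_r=N(r,\ell,n)$ satisfy these identities:
\[
\begin{array}{c|l|l}
n \bmod \ell & \ell=5 & \ell=7\\ \hline
0 & & N_2=N_3\\
1 & N_1=N_2 & N_1=N_2=N_3\\
2 & N_0=N_2 & N_0=N_3\\
3 & & N_0=N_2,\quad N_1=N_3\\
4 & N_0=N_1=N_2 & N_0=N_1=N_3\\
5 & & N_0=N_1=N_2=N_3\\
6 & & N_0+N_1=N_2+N_3
\end{array}
\]
\end{theorem}

Much later work asks what survives for other moduli. Bringmann and Ono \cite{BO} showed that the rank generating function $R(z,q)$ is mock modular when $z\ne1$ is a root of unity. Garvan \cite{Ga} extended Ramanujan's $5$-dissection of $R(\zeta_5,q)$ to all primes greater than $3$. Garvan and Sarma \cite{GS} determined the symmetries of these dissections and found identities for them up to the prime $19$. These results concern generating functions. For the numbers themselves, Ahlgren and Boylan \cite{AB} proved that $p(\ell n+b)\equiv0\pmod\ell$ can hold for all $n$ only for the primes $\ell=5,7,11$. This rules out the equidistribution of the rank modulo $\ell$ on such a progression for larger primes. It leaves room for other relations, and we know of no earlier result which excludes nonlinear ones.

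In this paper we determine all the algebraic relations. Except in Theorem \ref{thm:gen} and the last two sections, $t$ is a positive integer prime to $6$.

\begin{definition}
Put
\[
\NN(n)=\bigl(N(0,t,n),N(1,t,n),\dots,N(\tfrac12(t-1),t,n)\bigr).
\]
If $\ell\in\{5,7\}$ divides $t$, each identity of Theorem \ref{thm:ASD} which applies to $n$ says that a certain linear form vanishes at $\NN(n)$. The \emph{Dyson ideal} $I(n)\subset\C[Y_0,\dots,Y_{(t-1)/2}]$ is generated by these forms. It depends only on $t$ and on $n$ modulo $35$, and it is zero if $(t,35)=1$.
\end{definition}

Our main result concerns a single value of $n$.

\begin{theorem}\label{thm:main}
For every $t$ prime to $6$ and every $d\ge1$ there are $\delta>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let $\Phi$ be a polynomial of degree at most $d$ whose coefficients are integers of absolute value at most $e^{\delta\sqrt n}$. Then either $\Phi$ is constant modulo $I(n)$, or
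\[
|\Phi(\NN(n))|>e^{\delta\sqrt n}.
\]
In particular, $\Phi(\NN(n))=0$ if and only if $\Phi\in I(n)$.
\end{theorem}

The polynomial may change with $n$ in any way. Its coefficients may be divisor sums, class numbers or values of Ramanujan's $\tau$-function. The bound on the coefficients is best possible apart from the value of $\delta$, as $\Phi=Y_0-N(0,t,n)$ shows.

\begin{example}\label{ex}
Take $t=11$. The theorem says that the six numbers $N(r,11,n)$, $0\le r\le5$, satisfy no relation of the stated size. Put $\mu=\frac\pi6\sqrt{24n-1}$. The circle method expands $\mu\,(N(r,11,n)-N(0,11,n))$ in exponentials $e^{\lambda\mu}$ with periodic coefficients, and here every $\lambda$ is rational. If we keep finitely many terms and fix a suitable residue class of $n$, the five nonzero differences become polynomials in one exponential. So every truncation of the circle method satisfies many algebraic relations, and none of them is exact.
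\end{example}

Our second result allows several arguments. Let $L_j(n)=a_jn+b_j$, $1\le j\le J$, be distinct linear functions with $a_j,b_j\in\Z$ and $a_j\ge1$. If $t>1$, assume that no two of the polynomials $24L_j-1$ are proportional. The shifts $n,n+1,n+2,\dots$ satisfy this condition. For a real polynomial $\Phi$ put
\begin{equation}\label{eq:F}
F(n)=\Phi\bigl(n,\NN(L_1(n)),\dots,\NN(L_J(n))\bigr).
\end{equation}

\begin{theorem}\label{thm:shift}
There is a multiple $Q$ of $35$ such that on each residue class modulo $Q$ one of the following holds.
\begin{enumerate}
\item[(i)] $\Phi$ lies in the ideal generated by $I(L_1(n)),\dots,I(L_J(n))$, each in its own set of variables. Hence $F(n)=0$.
\item[(ii)] $F(n)\sim c\,n^{\gamma}e^{\omega\sqrt n}$, where $c\ne0$, $\gamma\in\frac12\Z$ and $\omega\ge0$.
\end{enumerate}
\end{theorem}

Thus the sign of $F(n)$ is eventually periodic. The ideal $I(n)$ vanishes on the line through $(1,\dots,1)$, so we also obtain the following.

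\begin{cor}
For every nonzero real polynomial $\Phi$, the equation
\[
\Phi\bigl(n,p(L_1(n)),\dots,p(L_J(n))\bigr)=0
\]
has finitely many solutions $n$. The same holds with $N(r,t,\cdot)$ in place of $p$.
\end{cor}

Many particular inequalities $F(n)>0$ have been proved from the leading terms of the circle method. Examples are log-concavity \cite{DP}, the higher Tur\'an inequalities \cite{CJW,GORZ} and inequalities between ranks \cite{BK}; see also \cite{BPRS}. Our third result covers all inequalities of the form \eqref{eq:F}, however many leading terms cancel.

\begin{theorem}\label{thm:alg}
There is an algorithm which, given $t$, the $L_j$ and a polynomial $\Phi$ with integer coefficients, computes $Q$, $n_0$ and the sign of $F(n)$ for $n\ge n_0$ in each class modulo $Q$. Consequently it is decidable whether $F(n)=0$, or $F(n)>0$, holds for all $n$, for some $n$, or for infinitely many $n$.
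\end{theorem}

A weaker form of Theorem \ref{thm:shift} holds in general. By a \emph{mock modular form} we mean the holomorphic part of a harmonic Maass form of weight $\frac12$ on some $\Gamma_1(4N)$ whose shadow is a cusp form, possibly zero. After the usual normalization this includes Ramanujan's mock theta functions, and the rank and crank generating functions at all roots of unity other than $1$.

\begin{theorem}\label{thm:gen}
Let $\sum_n c_i(n)q^n$, $1\le i\le s$, be mock modular forms, and let $h_1,\dots,h_J$ be distinct integers. Suppose a nonzero polynomial in $n$ and the $c_i(n+h_j)$ vanishes for all large $n$ in a residue class $P$. Then there are $j$, a residue class $P'\subset P+h_j$, and constants $w_i$, not all zero, such that
\[
\sum_{n\in P'}\bigl(w_1c_1(n)+\dots+w_sc_s(n)\bigr)q^n
\]
is a linear combination, possibly zero, of unary theta series.
\end{theorem}

The proofs use the small terms of the circle method. We show that terms with arbitrarily small exponents span the space cut out by Dyson's identities, whatever congruences $n$ satisfies. A polynomial cannot cancel all of them. The argument for this last step is modelled on Kaplansky's treatment of pseudo-convergent sequences \cite{Ka}. The circle method formulas are those of Rademacher \cite{Ra} and Bringmann \cite{Br}. Sun \cite{Su} verified directly that the Kloosterman sums in them satisfy Dyson's identities. We need a converse.

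Section \ref{sec:prelim} collects the known formulas. In Section \ref{sec:small} we determine the span of the small terms, and in Section \ref{sec:poly} we study polynomials in infinite exponential sums. Theorems \ref{thm:main} and \ref{thm:shift} are proved in Section \ref{sec:proofs}. Section \ref{sec:alg} contains the algorithm, and Section \ref{sec:gen} the proof of Theorem \ref{thm:gen}.

\section{Preliminary definitions and results}\label{sec:prelim}

We write $e(y)=e^{2\pi iy}$, and $\|y\|$ for the distance from $y$ to the nearest integer. A bar denotes an inverse to the relevant modulus. We call an integer \emph{smooth} if it has the form $2^a3^b$. A periodic function of $n$ extends to a locally constant function on the compact ring $\Zh=\varprojlim\Z/Q\Z$.

\subsection{The rank at roots of unity}
Let $\mathcal X=\{2s/t:0\le s\le\frac12(t-1)\}$. This set represents $\frac1t\Z/\Z$ up to sign. For $x\in\mathcal X$, the coefficient of $q^n$ in $R(e(x),q)$ is
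\[
\alpha_x(n)=\sum_{r=0}^{t-1}N(r,t,n)\,e(rx).
\]
Thus $\alpha_0=p$. The vector $(\alpha_x(n))_x$ is obtained from $\NN(n)$ by an invertible matrix with algebraic entries.

Let $V(n)\subset\C^{\mathcal X}$ be the zero set of $I(n)$ in these coordinates. In each identity of Theorem \ref{thm:ASD} the two sides have equally many terms, so the identity involves only the $\alpha_x$ with $x$ of denominator $\ell$. Let $V_\ell(n)$ be the subspace which the identities define in those $\frac12(\ell-1)$ coordinates. Counting them gives
\begin{equation}\label{eq:dim}
\dim V_\ell(n)=1+\leg{1-24n}{\ell}\qquad(\ell=5,7).
\end{equation}
The remaining coordinates are unconstrained.

\subsection{Kloosterman sums}
Let $s(h,k)$ be the Dedekind sum, put $\omega_{h,k}=e^{\pi i s(h,k)}$, and define
\[
K(m,n;k)=\sum_{\substack{h \bmod k\\(h,k)=1}}\omega_{h,k}\,e\Bigl(\frac{m\bar h-nh}{k}\Bigr),\qquad A_k(n)=K(0,n;k).
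\]
The integer $12k\,s(h,k)$ is congruent to $h+\bar h$ modulo $(3,k)k$, where $\bar h$ is the inverse to that modulus. For odd $k$ it is congruent to $k+1-2\leg hk$ modulo $8$. See \cite{RW}. Hence
\begin{equation}\label{eq:om24}
\omega_{h,k}^{24}=e\Bigl(\frac{h+\bar h}{k}\Bigr),
\end{equation}
and when $k$ is an odd multiple of $3$,
\begin{equation}\label{eq:omodd}
\omega_{h,k}\,e\Bigl(-\frac{nh}k\Bigr)=\epsilon_k\leg hk\,e\Bigl(\frac{\bar8\,((1-24n)h+\bar h)}{3k}\Bigr),
\end{equation}
where $\epsilon_k$ is a root of unity depending only on $k$.

\begin{lemma}\label{lem:nonzero}
If $k$ is smooth, then $K(m,n;k)\ne0$ for all integers $m$ and $n$.
\end{lemma}

\begin{proof}
Lehmer \cite{Le} (see also \cite{Wh}) showed that $A_{2^a3^b}(n)=A_{2^a}(n_1)A_{3^b}(n_2)$ for suitable $n_1,n_2$, and that for $a,b\ge1$,
\[
A_{2^a}(n_1)=\pm2^{a/2}\sin\frac{\pi y}{2^{a+1}},\qquad
A_{3^b}(n_2)=\pm2\cdot3^{(b-1)/2}\sin\frac{4\pi z}{3^{b+1}},
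\]
with $2\nmid y$ and $3\nmid z$. So $A_k$ never vanishes. Now $M=1+24m$ is prime to $24k$. Choose $n'$ with $Mn'\equiv m+n\pmod k$. By \eqref{eq:om24}, the automorphism which raises $24k$-th roots of unity to the power $M$ takes $A_k(n')$ to $K(m,n;k)$.
\end{proof}

\subsection{The formulas of Rademacher and Bringmann}
Let $\mu=\mu(n)=\frac\pi6\sqrt{24n-1}$.

\begin{definition}
Let $x\in\mathcal X$, $k\ge1$ and $\beta=\|kx\|$. A \emph{term} of $\alpha_x$ is a pair of integers $(k,r)$ with
\[
\beta<\tfrac16,\qquad r\ge0,\qquad \Delta:=(1-6\beta)^2-24r\beta>0,
\]
where $r=0$ if $\beta=0$. Its \emph{exponent} is $\lambda=\sqrt\Delta/k$. Its \emph{coefficient} is $(3k)^{-1/2}$ times
\[
\begin{cases}
\frac16A_k(n)&\text{if $x=0$,}\\[1ex]
\displaystyle i\sin(\pi x)\sum_{\substack{h\bmod k\\(h,k)=1}}\omega_{h,k}\,\frac{e(\frac32kx^2\bar h)}{\sin(\pi x\bar h)}\,e\Bigl(-\frac{nh}k\Bigr)&\text{if $x\ne0$ and $\beta=0$,}\\[1ex]
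\pm2\sin(\pi x)\,K(m,n;k)&\text{if $\beta>0$.}
\end{cases}
\]
In the last case the sign and the integer $m$ depend only on $x,k,r$. They are given in \cite[\S1]{Br}, and their values will not matter. We also put
\[
g_{0,\lambda}=\frac{\pi^2}{\mu^2}\Bigl(1-\frac1{\lambda\mu}\Bigr),\qquad g_{x,\lambda}=\frac\pi\mu\quad(x\ne0).
\]
\end{definition}

\begin{theorem}[{\cite{Ra} for $x=0$; \cite[Theorem 1.1]{Br} for $x\ne0$}]\label{thm:circle}
Up to an error $O(n)$, the number $\alpha_x(n)$ is the sum, over all terms with $k\le\sqrt n$, of the coefficient multiplied by $g_{x,\lambda}e^{\lambda\mu}$.
\end{theorem}

We have absorbed the decaying exponentials into the error. The implied constant is effectively computable; see \cite{Ra} and \cite{BK}.

Let $C_{x,\lambda}(n)$ be the sum of the coefficients of the terms of $\alpha_x$ with exponent $\lambda$. It is periodic in $n$ and takes algebraic values. Since $\lambda\le1/k$, only finitely many terms have exponent above a given positive bound. So for every $\eps>0$,
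\begin{equation}\label{eq:exp}
\alpha_x(n)=\sum_{\lambda\ge\eps}C_{x,\lambda}(n)\,g_{x,\lambda}\,e^{\lambda\mu}+O(e^{\eps\mu}),
\end{equation}
again with a computable constant. Put $\mathbf C_\lambda(n)=(C_{x,\lambda}(n))_{x\in\mathcal X}$. Then
\begin{equation}\label{eq:inV}
\mathbf C_\lambda(n)\in V(n).
\end{equation}
To see this, apply one of Dyson's linear forms to \eqref{eq:exp} with $\eps=\lambda/2$, and restrict $n$ to a class on which all the coefficients are constant. A nonzero coefficient with exponent at least $\lambda$ would make the result grow exponentially.

\section{The span of the small terms}\label{sec:small}

In this section we prove the following.

\begin{theorem}\label{thm:span}
For every $\xi\in\Zh$ and every $\eps>0$, the vectors $\mathbf C_\lambda(\xi)$ with $\lambda<\eps$ span $V(\xi)$.
\end{theorem}

\subsection{Denominators other than 5 and 7}
The next lemma singles out Dyson's two moduli.

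\begin{lemma}\label{lem:57}
Let $x$ be a rational number whose denominator is prime to $6$ and is not $5$ or $7$. Then $\|kx\|\le\frac1{10}$ for arbitrarily large smooth $k$.
\end{lemma}

\begin{proof}
Let $\beta$ be the least value of $\|kx\|$ for smooth $k$. It has the same denominator as $x$, and $\|j\beta\|\ge\beta$ for all smooth $j$. If $\frac1{j+1}<\beta<\frac1{j-1}$, then $|j\beta-1|<\beta$, which is impossible. For $j=2,3,4,6,8,9$ these intervals cover $(\frac1{10},\frac12]$, except for the points $\frac15$ and $\frac17$. So $\beta\le\frac1{10}$. We may multiply $k$ by any power of $2$ which is $1$ modulo the denominator.
\end{proof}

\begin{prop}\label{prop:generic}
Suppose $\w\in\C^{\mathcal X}$ satisfies $\w\cdot\mathbf C_\lambda(\xi)=0$ for all $\lambda<\eps$. Then $w_x=0$ unless $x$ has denominator $5$ or $7$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lem:57} there is a smooth $k>1/\eps$ such that
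\[
\beta_0:=\min\{\|kx\|:w_x\ne0\}\le\tfrac1{10}.
\]
Since $(k,t)=1$, the minimum is attained at a single $x_0$. The term $(k,0)$ of $\alpha_{x_0}$ has exponent $\lambda=(1-6\beta_0)/k<\eps$. Its coefficient is nonzero by Lemma \ref{lem:nonzero}; note that $\beta_0=0$ only when $x_0=0$.

Let $w_x\ne0$, and let $(k',r)$ be a term of $\alpha_x$ with the same exponent. Its value of $\Delta$ satisfies
\[
\Bigl(\frac{k'}k\Bigr)^2=\frac{t^2\Delta}{t^2(1-6\beta_0)^2}.
\]
The numerator and denominator on the right are integers prime to $6$. As $k$ is smooth, $k'/k$ is an integer prime to $6$. Also $k'/k\le(1-6\beta_0)^{-1}\le\frac52$. Hence $k'=k$. Now
\[
(1-6\beta_0)^2=(1-6\|kx\|)^2-24r\|kx\|,\qquad \beta_0\le\|kx\|<\tfrac16,
\]
which forces $x=x_0$ and $r=0$. So exactly one term contributes to $\w\cdot\mathbf C_\lambda(\xi)$, and this number is not zero. This is a contradiction.
\end{proof}

\subsection{Denominators 5 and 7}
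Let $\ell=5$ or $7$, and suppose $\ell$ does not divide $D=1-24n$. For $\sigma\not\equiv0\pmod\ell$, define $\rho_\sigma(M)\in\{0,\dots,\ell-1\}$ by
\[
M\equiv(1+\sigma)^2+4\sigma\rho_\sigma(M)\pmod\ell.
\]
For $v\not\equiv0\pmod\ell$ put
\[
b_\sigma(v)=\leg D\ell\sum_{y\bmod\ell}\rho_\sigma(\bar Dy^2)\,e\Bigl(\frac{vy}\ell\Bigr)-\sum_{M\bmod\ell}\leg M\ell\rho_\sigma(M).
\]
Since $\rho_{-\sigma}=\ell-1-\rho_\sigma$, we have $b_{-\sigma}=-b_\sigma$.

\begin{lemma}\label{lem:local}
Let $k=3^j$ with $j\ge1$, and let $v\equiv\overline{12k}\pmod\ell$. There is $\kappa\ne0$, independent of $s$, such that
\[
C_{2s/\ell,\,1/(\ell k)}(n)=\kappa\sin\Bigl(\frac{2\pi s}\ell\Bigr)\,b_{s\bar v}(v)\qquad\bigl(1\le s\le\tfrac12(\ell-1)\bigr).
\]
\end{lemma}

\begin{proof}
For the moment let $n$ be arbitrary. Put $x=2s/\ell$, $\sigma\equiv s\bar v$ and $u\equiv\bar2v$. The terms of $\alpha_x$ with exponent $1/(\ell k)$ are $(\ell k,0)$ and, if $\|kx\|=\frac17$, also $(k,0)$. The contribution $E$ of the latter depends on $n$ only modulo $k$.

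For the former we use \eqref{eq:omodd} and the Chinese remainder theorem. The sum over $h$ splits into a sum modulo $3k$ and a sum modulo $\ell$. The first is
\[
\sum_{\substack{h\bmod3k\\3\nmid h}}\leg hk\,e\Bigl(\frac{\overline{8\ell}\,(Dh+\bar h)}{3k}\Bigr).
\]
It is a Galois conjugate of $3\epsilon_k^{-1}A_k(n)$, so it is nonzero, and it depends on $n$ only modulo $k$. The second is
\[
S=\sum_{z=1}^{\ell-1}\leg z\ell\frac{e\bigl((6ks^2z+uz+uD\bar z)/\ell\bigr)}{\sin(2\pi sz/\ell)}.
\]
Into $S$ we insert
\[
\frac1{\sin(2\pi y/\ell)}=\frac{2i}\ell\sum_{\rho=0}^{\ell-1}\rho\,e\Bigl(\frac{(2\rho+1)y}\ell\Bigr).
\]
Since $6ks^2+u+(2\rho+1)s\equiv u\bigl((1+\sigma)^2+4\sigma\rho\bigr)\pmod\ell$, we get
\[
S=\frac{2i}\ell\sum_{M\bmod\ell}\rho_\sigma(M)\,T(M),\qquad T(M)=\sum_{z=1}^{\ell-1}\leg z\ell e\Bigl(\frac{u(Mz+D\bar z)}\ell\Bigr).
\]
Let $G=\sum_z\leg z\ell e(uz/\ell)$, which is nonzero. If $\ell\mid D$, then $T(M)=G\leg M\ell$. Otherwise Sali\'e's formula \cite[Lemma 12.4]{IK} gives
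\[
T(M)=G\leg D\ell\sum_{y^2\equiv MD\ (\ell)}e\Bigl(\frac{vy}\ell\Bigr).
\]
We have shown that $C_{x,1/(\ell k)}(n)=\kappa'\sin(\pi x)S+E$, where $\kappa'\ne0$ is independent of $s$ and depends on $n$ only modulo $k$. Choose $n^*\equiv n\pmod k$ with $24n^*\equiv1\pmod\ell$. Then $C_{x,1/(\ell k)}(n^*)=0$ by \eqref{eq:dim} and \eqref{eq:inV}. Subtracting the formula for $n^*$ from that for $n$ removes $E$ and proves the lemma.
\end{proof}

\begin{prop}\label{prop:57}
For any $j_0\ge1$, the vectors $\bigl(C_{2s/\ell,\,1/(3^j\ell)}(\xi)\bigr)_s$ with $j\ge j_0$ span $V_\ell(\xi)$.
\end{prop}

\begin{proof}
They lie in $V_\ell(\xi)$ by \eqref{eq:inV}. Put $D=1-24\xi$. If $\ell\mid D$ there is nothing to prove. Since $3$ is a primitive root modulo $5$ and modulo $7$, every nonzero $v$ occurs in Lemma \ref{lem:local} for arbitrarily large $j$. By \eqref{eq:dim}, it is enough to show that the matrix $(b_{s\bar v}(v))_{v,s}$ has rank at least $1+\leg D\ell$. In each case below we choose a residue $w$ and write $c_y=2\cos(2\pi vwy/\ell)$. The definitions give this table.
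\[
\begin{array}{cc|l|l}
\ell&\sigma&\rho_\sigma(0),\dots,\rho_\sigma(\ell-1)&b_\sigma(v)\text{ when }D\equiv w^2\\ \hline
5&1&4,3,2,1,0&4+3c_1\\
5&2&2,4,1,3,0&2+4c_1\\
7&1&6,1,3,5,0,2,4&13+c_1+3c_3\\
7&2&5,6,0,1,2,3,4&5+6c_1+2c_2\\
7&3&1,4,0,3,6,2,5&1+4c_1+6c_2
\end{array}
\]

\smallskip\noindent CASE 1. $\leg D\ell=-1$. If $\ell=5$, write $D\equiv2w^2$. Then $b_1(v)=-(4+c_1+2c_2)$. If $\ell=7$, write $D\equiv-w^2$. Then $b_2(v)=-(5+4c_1+c_2+3c_3)$. Neither is zero, because the only rational linear relation among $1$ and the $c_y$ is $1+c_1+\dots+c_{(\ell-1)/2}=0$.

\smallskip\noindent CASE 2. $D\equiv w^2$. Take the rows $v\equiv\bar w,\,2\bar w$ and the columns $s\equiv\pm\bar w,\,\pm2\bar w$. Put $\gamma_y=2\cos(2\pi y/\ell)$. Up to sign, the minor for $\ell=5$ is
\[
(4+3\gamma_1)(4+3\gamma_2)+(2+4\gamma_1)(2+4\gamma_2)=-25,
\]
and the minor for $\ell=7$ is
\[
(13+\gamma_1+3\gamma_3)(13+\gamma_2+3\gamma_1)+(5+6\gamma_1+2\gamma_2)(1+4\gamma_2+6\gamma_3)=49(2+\gamma_3).
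\]
Both are nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:span}}
Suppose $\w$ annihilates every $\mathbf C_\lambda(\xi)$ with $\lambda<\eps$. By Proposition \ref{prop:generic}, $\w$ is supported on the denominators $5$ and $7$. If $x$ has denominator $\ell\in\{5,7\}$, then every exponent of $\alpha_x$ is the reciprocal of a multiple of $\ell$. So the exponents $1/(5\cdot3^j)$ and $1/(7\cdot3^j)$ separate the two parts of $\w$. By Proposition \ref{prop:57}, each part annihilates the corresponding $V_\ell(\xi)$. Hence $\w$ annihilates $V(\xi)$. With \eqref{eq:inV} this proves the theorem. \qed

\section{Polynomials in infinite exponential sums}\label{sec:poly}

In this section $\mu$ is any real function of $n$ which tends to infinity. Fix a proper filter $\mathcal F$ on the positive integers which contains the cofinite sets. We identify two functions of $n$ if they agree on a member of $\mathcal F$. Each $O$-estimate is required to hold on some member of $\mathcal F$.

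A field $\K$ of such functions is \emph{tame} if every $f\in\K$ is $O(e^{\eta\mu})$ for every $\eta>0$. This applies to $1/f$ as well. So a finite sum $\sum f_\lambda e^{\lambda\mu}$ with nonzero $f_\lambda\in\K$ is asymptotic to its term of largest exponent.

\begin{definition}
Let $\X$ be a vector of $s$ functions of $n$. An \emph{expansion} of $\X$ over $\K$, with respect to $\mu$, is a family of vectors $\vv_\lambda\in\K^s$, $\lambda>0$, such that for every $\eps>0$ the sum
\[
\X_\eps=\sum_{\lambda\ge\eps}\vv_\lambda e^{\lambda\mu}
\]
is finite and $\X=\X_\eps+O(e^{\eps\mu})$. The expansion is \emph{full} if, for every $\eps>0$, the $\vv_\lambda$ with $\lambda<\eps$ span $\K^s$.
\end{definition}

\begin{prop}\label{prop:key}
Suppose $\X$ has a full expansion over a tame field $\K$, and let $\Psi\in\K[Y_1,\dots,Y_s]$ be nonzero. Then there are $\omega=\omega(\Psi)\ge0$, a nonzero $f\in\K$ and $\eta>0$ such that
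\[
\Psi(\X)=fe^{\omega\mu}+O(e^{(\omega-\eta)\mu}).
\]
Moreover $\omega(\Psi)>\omega(\partial_i\Psi)$ whenever $\partial_i\Psi\ne0$. In particular $\omega(\Psi)>0$ if $\Psi$ is not constant.
\end{prop}

\begin{proof}
We use induction on the degree $d$. For $d=0$ take $\omega=0$. Let $d\ge1$, and let $\kappa$ be the largest $\omega(\partial_i\Psi)$ among the nonzero first derivatives. By induction, every nonzero derivative of higher order has $\omega<\kappa$. So there are a nonzero $\w\in\K^s$ and $\eta>0$ such that
\[
\partial_i\Psi(\X)=w_ie^{\kappa\mu}+O(e^{(\kappa-\eta)\mu}),\qquad
\partial^\nu\Psi(\X)=O(e^{(\kappa-\eta)\mu})\quad(|\nu|\ge2).
\]
Put $\eps=\eta/d$. Taylor's formula at the point $\X$ gives
\begin{equation}\label{eq:taylor}
\Psi(\X_\eps)=\Psi(\X)-e^{\kappa\mu}\,\w\cdot(\X-\X_\eps)+O(e^{\kappa\mu}).
\end{equation}
The left side is a finite exponential sum. By fullness, $\w\cdot\vv_\lambda\ne0$ for infinitely many $\lambda<\eps$. Choose one of these, say $\lambda_0$, for which $\kappa+\lambda_0$ is not an exponent of $\Psi(\X_\eps)$. By \eqref{eq:taylor},
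\[
\Psi(\X)=\Psi(\X_\eps)+\sum_{\lambda_0/2\le\lambda<\eps}(\w\cdot\vv_\lambda)\,e^{(\kappa+\lambda)\mu}+O(e^{(\kappa+\lambda_0/2)\mu}).
\]
In the finite sum on the right, the coefficient of $e^{(\kappa+\lambda_0)\mu}$ is not zero. So the largest exponent $\omega$ which occurs is at least $\kappa+\lambda_0$. Both assertions follow.
\end{proof}

Next we combine several arguments. Let $\mathcal L$ be the field of convergent Laurent series in $n^{-1/2}$. It is tame with respect to $\sqrt n$. Let $h_1,\dots,h_m$ be distinct real numbers.

\begin{lemma}\label{lem:exp}
The functions $\exp(\sum_i\sigma_i\sqrt{n+h_i})$, for $\sigma\in\mathbb R^m$, are linearly independent over the algebraic functions of $n$.
\end{lemma}

\begin{proof}
This is classical. Take a shortest relation, divide by one of its terms, and differentiate. Minimality shows that $e^\phi$ is algebraic for some $\phi=\sum\sigma_i\sqrt{n+h_i}$ with $\sigma\ne0$. The branch points $-h_i$ are distinct, so $\phi$ is not constant. Thus $\phi$ has a pole on its compact Riemann surface, and $e^\phi$ has an essential singularity there. This is a contradiction.
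\end{proof}

\begin{prop}\label{prop:join}
Suppose that, for each $i$, the vector $\X_i$ has a full expansion over $\mathcal L$ with respect to $\sqrt{n+h_i}$, whose coefficients are algebraic functions of $n$. Then $(\X_1,\dots,\X_m)$ has a full expansion over $\mathcal L$ with respect to $\sqrt n$.
\end{prop}

\begin{proof}
Let $\mathbf u_{i,\lambda}$ be the coefficients of $\X_i$. The function $\exp(\lambda(\sqrt{n+h_i}-\sqrt n))$ lies in $\mathcal L$. So the joint vector has an expansion with
\[
\vv_\lambda\,e^{\lambda\sqrt n}=\bigl(\mathbf u_{i,\lambda}\,e^{\lambda\sqrt{n+h_i}}\bigr)_{1\le i\le m}.
\]
Given $\eps$, choose disjoint sets $\Lambda_i\subset(0,\eps)$ such that the $\mathbf u_{i,\lambda}$ with $\lambda\in\Lambda_i$ form a basis. By fullness we can choose the exponents one at a time, each less than half the one before. Then the subsets of $\Lambda=\bigcup\Lambda_i$ have distinct sums.

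Expand the determinant with rows $\vv_\lambda e^{\lambda\sqrt n}$, $\lambda\in\Lambda$, by Laplace's rule along the $m$ blocks of columns. Each partition $\Lambda=\bigcup\Lambda_i'$ with $|\Lambda_i'|=|\Lambda_i|$ contributes an algebraic function times $\exp(\sum\sigma_i\sqrt{n+h_i})$, where $\sigma_i$ is the sum of $\Lambda_i'$. Different partitions give different vectors $\sigma$. The partition $(\Lambda_i)$ makes a nonzero contribution. By Lemma \ref{lem:exp}, the determinant is not zero.
\end{proof}

\section{Main independence results}\label{sec:proofs}

For each class of $n$ modulo $35$, choose $\mathcal B(n)\subset\mathcal X$ so that the coordinates indexed by $\mathcal B(n)$ form a coordinate system on $V(n)$. Modulo $I(n)$, a polynomial in $\NN(n)$ is then uniquely a polynomial in the $\alpha_x(n)$ with $x\in\mathcal B(n)$.

For $\xi\in\Zh$, let $\mathcal F_\xi$ be the filter generated by the sets $\{n\ge n_1:n\equiv\xi\pmod Q\}$. Along this filter, \eqref{eq:exp} is an expansion of $(\alpha_x)_{x\in\mathcal B(\xi)}$ with respect to $\mu(n)$, with
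\begin{equation}\label{eq:v}
\vv_\lambda=\bigl(C_{x,\lambda}(\xi)\,g_{x,\lambda}\bigr)_{x\in\mathcal B(\xi)}.
\end{equation}
This expansion is full. Indeed, Theorem \ref{thm:span} gives arbitrarily small exponents for which the square matrix $(C_{x,\lambda}(\xi))$ is invertible. The leading term of $g_{x,\lambda}$ does not depend on $\lambda$, so the corresponding determinant of the $\vv_\lambda$ is nonzero for large $n$.

\subsection{Proof of Theorem \ref{thm:main}}
Suppose the theorem is false. Then there are $n_1<n_2<\cdots$ and integer polynomials $\Phi_i$ of degree at most $d$, not constant modulo $I(n_i)$, whose coefficients and values $\Phi_i(\NN(n_i))$ are at most $e^{\sqrt{n_i}/i}$ in absolute value. After passing to a subsequence we may assume that $n_i\to\xi$ in $\Zh$. Let $\mathcal F$ be a nonprincipal ultrafilter containing the set of the $n_i$. It contains $\mathcal F_\xi$, and the complex functions of $n$ form a field modulo $\mathcal F$.

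Let $\K_0$ be the subfield generated by the constant $\pi$ and the coefficients of $\Phi_i$, regarded as functions of $n_i$, together with the function $n$. We claim that $\K_0$ is tame with respect to $\mu(n)$. Each element is a quotient of functions $P_i(\pi)$, where the $P_i$ are integer polynomials of bounded degree and of height $e^{o(\sqrt{n_i})}$. Mahler \cite{Ma} proved that for each $m$ there is $c(m)$ such that
\[
|P(\pi)|\ge(2H)^{-c(m)}
\]
for every nonzero integer polynomial $P$ of degree at most $m$ and height $H$. This proves the claim.

Let $\K$ be generated over $\K_0$ by $\Qb$ and $\sqrt{24n-1}$. Each of its elements is a root of a monic polynomial over $\K_0$. A root of a monic polynomial is bounded by one plus the largest absolute value of a coefficient. So $\K$ is tame too. It contains the entries of \eqref{eq:v}.

Rewrite $\Phi_i$ in the coordinates $\mathcal B(\xi)$. The resulting polynomials define a single polynomial $\Psi$ over $\K$. There are finitely many monomials and $\mathcal F$ is an ultrafilter, so $\Psi$ is not constant. By Proposition \ref{prop:key}, there is $\omega>0$ such that
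\[
|\Phi_i(\NN(n_i))|\ge e^{\omega\mu(n_i)/2}
\]
for infinitely many $i$. This contradicts the choice of the $\Phi_i$. The last assertion of the theorem follows because $I(n)$ vanishes at $\NN(n)$. \qed

\subsection{Proof of Theorem \ref{thm:shift}}
Fix $\xi\in\Zh$, work along $\mathcal F_\xi$, and put
\begin{equation}\label{eq:X}
\X=\bigl(\alpha_x(L_j(n))\bigr)_{1\le j\le J,\ x\in\mathcal B(L_j(\xi))}.
\end{equation}
Then $F(n)=\Psi(\X)$, where $\Psi$ has coefficients in $\C[n]$ and depends on $\xi$ only modulo $35$. Alternative (i) says that $\Psi=0$. We have
\[
\mu(L_j(n))=\pi\sqrt{2a_j/3}\,\sqrt{n+h_j},\qquad h_j=\frac{24b_j-1}{24a_j}.
\]
Divide the entries of $\X$ into blocks according to the value of $h_j$. We claim that each block has a full expansion with respect to its own $\sqrt{n+h_j}$.

\smallskip\noindent CASE 1. $t>1$. By hypothesis the $h_j$ are distinct, and the claim is the fullness of \eqref{eq:v} at $L_j(\xi)$.

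\smallskip\noindent CASE 2. $t=1$. Apart from a common factor, the exponents of $p(L_j(n))$ are $\sqrt{a_j}/k$. As with \eqref{eq:v}, it is enough to show that no nonzero constant vector $\w$ annihilates the periodic coefficients of all small exponents in a block. Choose $j$ with $w_j\ne0$ and $a_j$ largest, and let $k$ be large and smooth. Suppose $w_i\ne0$ and $\sqrt{a_i}/k'=\sqrt{a_j}/k$. Then
\[
\Bigl(\frac{k'}k\Bigr)^2=\frac{a_i}{a_j}=\frac{24b_i-1}{24b_j-1}.
\]
So $k'/k$ is an integer, and it is at most $1$. Hence $L_i=L_j$. Only one entry contributes at this exponent, and its coefficient is nonzero by Lemma \ref{lem:nonzero}.

\smallskip
By Proposition \ref{prop:join}, $\X$ has a full expansion over $\mathcal L$. If $\Psi\ne0$, Proposition \ref{prop:key} gives alternative (ii) on some residue class containing $\xi$. Finitely many such classes cover the compact set $\Zh$. We take for $Q$ a common multiple of their moduli and $35$. \qed

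\section{An algorithm for identities and inequalities}\label{sec:alg}

We now prove Theorem \ref{thm:alg}. We keep the notation \eqref{eq:X}, and take expansions with respect to $\sqrt n$. Start with $K=1$.

\begin{enumerate}
\item[\textit{Step 1.}] For each class modulo $35$, compute $\Psi$. If $\Psi=0$, then $F=0$ on that class, and we discard it.
\item[\textit{Step 2.}] Put $\eps=1/K$. Choose a multiple $Q$ of $35\cdot K!$ which is a period of all the coefficients $C_{x,\lambda}$ occurring in $\X_\eps$.
\item[\textit{Step 3.}] On each remaining class modulo $Q$, compute the finite exponential sums $E_\nu=\partial^\nu\Psi(\X_\eps)$. Find the largest exponent $\omega_\nu$ of $E_\nu$, with $\omega_\nu=-\infty$ if $E_\nu=0$.
\item[\textit{Step 4.}] Test whether, on each class,
\begin{equation}\label{eq:test}
\omega_0>\omega_\nu+|\nu|\eps\qquad\text{for all }\nu\ne0.
\end{equation}
If not, increase $K$ by $1$ and return to Step 2.
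\item[\textit{Step 5.}] Compute the leading term of $E_0$ on each class, and a number $n_0$ beyond which $F(n)$ has the sign of this term. Evaluate $F(n)$ directly for $n<n_0$.
\end{enumerate}

We first check that the steps can be carried out. Let $h_1,\dots,h_m$ be the distinct values of $h_j$. Each $E_\nu$ has the form
\[
\sum_\sigma R_\sigma\exp\Bigl(\sum_i\sigma_i\sqrt{n+h_i}\Bigr),\qquad \sigma_i\in\pi\Qb,\quad R_\sigma\in\Qb(\pi)\bigl(\sqrt{n+h_1},\dots,\sqrt{n+h_m}\bigr).
\]
Since $\pi$ is transcendental, we can compute exactly in this field. The coefficient of $e^{\omega\sqrt n}$ collects the $\sigma$ with $\sum\sigma_i=\omega$. By Lemma \ref{lem:exp}, it vanishes only if all the corresponding $R_\sigma$ vanish. This gives Step 3.

A nonzero coefficient is a Laurent series in $n^{-1/2}$ over $\Qb(\pi)$. We expand it until a nonzero term appears, and Cauchy's estimate gives a computable bound for the remainder. By Taylor's formula,
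\[
F(n)=E_0+\sum_{\nu\ne0}\frac{E_\nu}{\nu!}\,(\X-\X_\eps)^\nu.
\]
By \eqref{eq:exp} and \eqref{eq:test}, the sum is exponentially smaller than the leading term of $E_0$, with computable constants. This gives Step 5.

It remains to show that the algorithm stops. Fix $\xi$ with $\Psi\ne0$. There is a residue class $U$ containing $\xi$ on which the estimates of Proposition \ref{prop:key} hold for all nonzero derivatives of $\Psi$. By the strict inequalities in that proposition, all sufficiently small $\eps$ satisfy
\[
\omega(\partial^\nu\Psi)>\omega(\partial^{\nu+\nu'}\Psi)+|\nu'|\eps\qquad(\nu'\ne0,\ \partial^{\nu+\nu'}\Psi\ne0).
\]
For such $\eps$, Taylor's formula at $\X$ shows that $E_\nu\sim\partial^\nu\Psi(\X)$ on each class modulo $Q$ inside $U$, whenever $\partial^\nu\Psi\ne0$. So $\omega_\nu=\omega(\partial^\nu\Psi)$, and \eqref{eq:test} holds there. Finitely many sets $U$ cover the classes kept in Step 1. Hence the test succeeds for all large $K$. \qed

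\section{Other mock theta functions}\label{sec:gen}

We say that a mock modular form \emph{has a pole} if its harmonic Maass form has a term $q^{-m}$, $m>0$, in the holomorphic part at some cusp.

\begin{lemma}\label{lem:general}
Let $\sum c(n)q^n$ be a mock modular form. There are unique periodic functions $C_\lambda$ such that, for every $\eps>0$,
\[
c(n)=n^{-1/2}\sum_{\lambda\ge\eps}C_\lambda(n)\,e^{\lambda\sqrt n}+O(e^{\eps\sqrt n}),
\]
where the sum is finite. If the form has a pole, then $C_\lambda\not\equiv0$ for arbitrarily small $\lambda$.
\end{lemma}

\begin{proof}
This is the circle method with trivial estimates. For $n>0$, the number $c(n)$ is the $n$-th Fourier coefficient of the harmonic Maass form $H$. Integrate along $\operatorname{Im}\tau=1/n$, using the Farey dissection of order $\lfloor\sqrt n\rfloor$. On the arc at $h/k$, put $z=-2\pi i(\tau-h/k)$. The transformation law gives
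\[
H(\tau)=\sum_m a_{h,k,m}\,z^{-1/2}e^{\lambda^2/4z}+O(n^{1/2}),\qquad\lambda=\frac{4\pi\sqrt m}k.
\]
Here the sum is over the finitely many terms $q^{-m}$ at the cusp $h/k$, and the $a_{h,k,m}$ are nonzero and bounded. Complete each arc to a Hankel contour. The total error has polynomial size, and each term contributes
\[
a_{h,k,m}\,e(-nh/k)\,\frac{\cosh(\lambda\sqrt n)}{\sqrt{\pi n}}.
\]
This gives the expansion. Uniqueness follows as in the proof of \eqref{eq:inV}. For fixed $\lambda$, the functions $e(-nh/k)$ which occur are distinct, so they cannot cancel. Finally, every cusp has representatives $h/k$ with $k$ arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Suppose the conclusion is false. Let $\mathbf C_\lambda(n)\in\C^s$ collect the functions of Lemma \ref{lem:general} for the $s$ forms, and let $\overline P$ be the closure of $P$ in $\Zh$. Let $G_{j,\eps}$ be the set of $\xi\in\overline P$ for which the vectors $\mathbf C_\lambda(\xi+h_j)$, $\lambda<\eps$, span $\C^s$. This set is open. We claim that it is dense.

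If not, the span is a proper subspace throughout some nonempty open set. Choose a point of that set at which its dimension is largest. The $\mathbf C_\lambda$ are locally constant, so the span is constant near this point. Hence there are $\w\ne0$ and a residue class $P'\subset P+h_j$ such that $\w\cdot\mathbf C_\lambda=0$ on $P'$ for all $\lambda<\eps$. The series
\[
\sum_{n\in P'}\bigl(w_1c_1(n)+\dots+w_sc_s(n)\bigr)q^n
\]
is a combination of rational translates of the given forms, so it is a mock modular form. By Lemma \ref{lem:general} it has no pole. The pairing of Bruinier and Funke \cite[Proposition 3.5]{BF} expresses the Petersson norm of the shadow as a linear form in the polar coefficients. So the shadow is zero, and the series is a holomorphic modular form of weight $\frac12$. By Serre and Stark \cite{SS}, it is a combination of unary theta series. This is contrary to our assumption, and the claim follows.

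By Baire's theorem, some $\xi$ lies in every $G_{j,1/K}$. By Proposition \ref{prop:join}, the vector $(c_i(n+h_j))_{i,j}$ has a full expansion over $\mathcal L$ along $\mathcal F_\xi$. By Proposition \ref{prop:key}, the given polynomial does not vanish for large $n$ in some residue class inside $P$. This is a contradiction.
\end{proof}

\section{Concluding remarks}

We have shown that Dyson's list of 1944 accounts for every algebraic relation among the rank counts to moduli prime to $6$. Several questions remain open.

Our proof of Theorem \ref{thm:main} gives no value for $\delta$. It also treats one argument at a time. To allow both $\NN(n)$ and $\NN(n+1)$ with large coefficients, our method would need a measure of algebraic independence for $\pi$ and $e^{\mu(n+1)-\mu(n)}$, and we know of none.

When $(t,6)>1$, there are further linear identities for the moduli $8$, $9$ and $12$; see \cite{AG}. The proof of Proposition \ref{prop:generic} does not apply, and for these moduli we have only Theorem \ref{thm:gen}. For $t>1$ we have also not determined the relations between arguments such as $n$ and $25n-1$, which are linked by Hecke operators.

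Finally, our results concern exact relations and say nothing about congruences. For instance, they do not exclude the relation $p(n)^2\equiv1\pmod3$ for all large $n$.

\end{document}
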